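\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\e}{\epsilon}
\newcommand{\op}{_{\mathrm{op}}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dC}{d_{\mathrm{C}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{Diag}}
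\renewcommand{\hat}{\widehat}

\title{Rates of Bootstrap Approximation for the Operator Norm:\\
A Short Proof via the Squared Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a sample of size $n$ in a separable Hilbert space, with sample
covariance operator $\hat\Sigma$ and a population covariance operator $\Sigma$
whose eigenvalues are of order $j^{-2\beta}$, where $\beta>1/2$. Lopes proved
that the bootstrap estimates the law of $\sqrt n\|\hat\Sigma-\Sigma\|\op$ with
Kolmogorov error of order $n^{-\frac{\beta-1/2}{2\beta+4+\e}}$. We give a short
proof of this theorem by studying the square of the operator norm. The cost of
dimension reduction is then a squared Frobenius norm, by Pythagoras' theorem,
and anti-concentration follows from the log-concavity of Gaussian measures. No
matrix concentration inequality and no theory of Gaussian maxima is used. The
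proof needs fewer assumptions than the original one, and it yields the faster
rate $n^{-\frac{\beta-1/2}{2\beta+5/2+\e}}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $X_1,\dots,X_n$ are independent copies of a mean-zero random
element of a real separable Hilbert space $\HH$. When
$\Sigma=\E(X_1\otimes X_1)$ is estimated by
$\hat\Sigma=\frac1n\sum_{i=1}^nX_i\otimes X_i$, confidence statements about
$\Sigma$ and its spectrum can be based on the quantiles of
\[
T_n=\sqrt n\,\|\hat\Sigma-\Sigma\|\op .
\]
These quantiles are unknown, and so one would like to know how accurately the
bootstrap recovers the law of $T_n$.

Without any decay of the eigenvalues, Han, Xu and Zhou~\cite{HXZ} bounded the
Kolmogorov error by $\dim(\HH)^{9/8}n^{-1/8}$, ignoring logarithms. For
Euclidean data with $\lambda_j(\Sigma)\asymp j^{-2\beta}$ and $\beta>1/2$,
Lopes, Erichson and Mahoney~\cite{LEM} found the dimension-free rate
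$n^{-\frac{\beta-1/2}{6\beta+4}}$, again ignoring logarithms. The result that
concerns us is Theorem~2.1 of Lopes~\cite{Lopes}. It gives the rate
$n^{-\frac{\beta-1/2}{2\beta+4+\e}}$ in any separable Hilbert space, and this
approaches $n^{-1/2}$ as $\beta$ grows. Giessing~\cite{Giessing} later studied
a Gaussian process bootstrap for $T_n$, using general bounds whose dependence on
the sample size is $n^{-1/6}$.

The only proof of Lopes' theorem that we know of is the original one. It uses
three truncation levels and a partition of the unit ball into two regions. In
addition to a Berry--Esseen theorem for convex sets, it relies on three
specialized results: an operator norm moment bound of non-commutative
Khintchine type, an anti-concentration inequality for Gaussian suprema, and a
lower-tail bound for maxima of correlated Gaussian variables.

\medskip
\noindent\textbf{Contributions.}
\begin{enumerate}
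\item We prove the theorem with one truncation level, no partition, and none of
the three specialized results. Apart from textbook inequalities, we quote only
the three classical facts in Section~\ref{sec:background}, none of which
concerns operator norms or the bootstrap.
\item The same argument lowers the denominator of the exponent from
$2\beta+4+\e$ to $2\beta+5/2+\e$, and it dispenses with two of the hypotheses
in~\cite{Lopes}.
\end{enumerate}

\noindent\textbf{Proof techniques.}
From~\cite{Lopes} we keep the treatment of the finite-dimensional problem. The
data are projected onto $k$ leading eigenvectors, the resulting $k\times k$
matrices are whitened and regarded as vectors, and a Berry--Esseen theorem for
convex sets is applied. The two Gaussian limits are compared by Pinsker's
inequality, a step that Lopes adapted from Spokoiny and Zhilova~\cite{SZ}.

Most of the work in~\cite{Lopes} goes into showing that the projection has
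little effect in the Kolmogorov metric. We replace that part with two
observations. First, compressing an operator to a $k\times k$ block lowers its
\emph{squared} operator norm by at most the sum of squares of the discarded
entries. This sum is of order $k^{1-2\beta}$, which is the square of the error
bound obtained in~\cite{Lopes}. Second, the distribution function $\Psi$ of the
squared norm of the limiting Gaussian matrix is log-concave, and hence
\[
\Psi'(s)\ \le\ \frac2s\,\Psi(s)\,\log\frac1{\Psi(s/2)} .
\]
Crude estimates show that the logarithm is at most a fixed power of $1/s$,
while $\Psi(s)$ is at most a higher power of $s$. So the density $\Psi'$ is
bounded uniformly in $k$.

Both observations have classical roots, and our contribution is to combine them
in this problem. The first is a form of a norm inequality for partitioned
operators; see Bhatia and Kittaneh~\cite{BK}. For the second, log-concavity is
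due to Pr\'ekopa~\cite{Prekopa} and Borell~\cite{Borell}, and the densities and
lower tails of Gaussian seminorms were studied in this light by
Hoffmann-J{\o}rgensen, Shepp and Dudley~\cite{HSD}. Log-concavity alone does not
suffice, since a Gaussian norm can have an unbounded density~\cite{RT}. Related
anti-concentration bounds are known for squared Hilbert norms~\cite{GNSU} and
for Gaussian maxima with degenerate variances~\cite{Vijaykumar}. Log-concavity
also appears in the recent work of Lopes and Masini~\cite{LM} on
high-dimensional Gaussian and bootstrap approximation.

\medskip
\noindent\textbf{Notation and terminology.}
In any Hilbert space, $x\otimes y$ is the operator
$z\mapsto\langle y,z\rangle x$, and $I$ is the identity. The operator and
Frobenius (Hilbert--Schmidt) norms are $\|\cdot\|\op$ and $\|\cdot\|_F$. The
symmetric $m\times m$ matrices form a Euclidean space $\mathbb S^{m\times m}$
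under $\|\cdot\|_F$. We write $\LL(U)$ for the law of $U$ and put
$\|U\|_{L^p}=(\E|U|^p)^{1/p}$. Conditioning on $X$ means conditioning on
$X_1,\dots,X_n$. The Kolmogorov distance is $\dK$. For laws $\mu,\mu'$ on a
Euclidean space, $\dC(\mu,\mu')$ is the supremum of $|\mu(K)-\mu'(K)|$ over
convex Borel sets $K$. Finally, $u_n\lesssim v_n$ means that $u_n\le c\,v_n$
for all large $n$ with $c$ free of $n$, and $\asymp$ means that this holds in
both directions.

\section{Main result}\label{sec:main}

As in~\cite{Lopes}, both the space $\HH$ and the law of $X_1$ may change with
$n$. Let $\mathcal J$ be the set of positive integers $j\le\dim(\HH)$.

\begin{assumption}[Data generating model]\label{A}
The observations $X_1,\dots,X_n\in\HH$ are i.i.d.\ with mean zero and
covariance operator
$\Sigma=\sum_{j\in\mathcal J}\lambda_j\,\phi_j\otimes\phi_j$, where the $\phi_j$
are orthonormal and $\lambda_1\ge\lambda_2\ge\cdots>0$. With
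$\zeta_{ij}=\langle X_i,\phi_j\rangle/\sqrt{\lambda_j}$, the following hold.
\begin{enumerate}[(a)]
\item For each fixed $p\ge2$, we have
$\sup_{j\in\mathcal J}\|\zeta_{1j}\|_{L^p}\lesssim1$.
\item For some fixed $\beta>1/2$, we have $\lambda_j\asymp j^{-2\beta}$
uniformly over $j\in\mathcal J$.
\item If $\J_m$ denotes the covariance operator of the random element
$(\zeta_{1j}\zeta_{1l})_{j,l\le m}$ of $\mathbb S^{m\times m}$, then
$\inf_{m\in\mathcal J}\lambda_{\min}(\J_m)\gtrsim1$.
\end{enumerate}
\end{assumption}

\noindent\textbf{Remarks.}
Assumption~2.1 of~\cite{Lopes} consists of these conditions and two more: the
bound in (a) must grow at most polynomially in $p$, and
$\sup_m\lambda_{\max}(\J_m)\lesssim1$. Hence every model allowed there is
allowed here.

Draw $X_1^*,\dots,X_n^*$ independently from the empirical distribution of the
data, and put $\hat\Sigma^*=\frac1n\sum_{i=1}^nX_i^*\otimes X_i^*$.

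\begin{theorem}\label{thm:main}
Under Assumption~\ref{A}, for each $\e>0$ there is a constant $c>0$, free of
$n$, such that with probability at least $1-c/n$,
\begin{equation}\label{eq:main}
\sup_{t\in\R}\Big|\P\big(\sqrt n\|\hat\Sigma-\Sigma\|\op\le t\big)
-\P\big(\sqrt n\|\hat\Sigma^*-\hat\Sigma\|\op\le t\,\big|\,X\big)\Big|
\ \le\ c\,n^{-\frac{\beta-1/2}{2\beta+5/2+\e}} .
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.}
The right side is at most $c\,n^{-\frac{\beta-1/2}{2\beta+4+\e}}$, so this
contains Theorem~2.1 of~\cite{Lopes}. The constant $c$ depends only on $\e$,
$\beta$ and the constants implicit in Assumption~\ref{A}. We do not claim that
the exponent is optimal.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

It is enough to treat large $n$, because the theorem is vacuous when $n\le c$.
Since $X_1$ lies almost surely in the closed span of the $\phi_j$, we may also
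assume that these vectors form a basis of $\HH$.

\medskip
\noindent\textbf{Parameters.} Put
\[
k=\min\Big\{\big\lceil n^{\frac1{4\beta+5}}\big\rceil,\ \dim(\HH)\Big\},\qquad
a_n=n^{-\frac{\beta-1/2}{2\beta+5/2}},\qquad
\delta_n=n^{-\frac{\beta-1/2}{2\beta+5/2+\e}} .
\]
This choice of $k$ balances two errors:
\begin{equation}\label{eq:balance}
k^{7/2}n^{-1/2}\lesssim a_n,\qquad\text{and}\qquad
k^{1-2\beta}\le a_n\ \text{ if }k<\dim(\HH).
\end{equation}
The ratio $a_n/\delta_n$ is a negative power of $n$, so we can fix $q\ge2$,
depending only on $\beta$ and $\e$, with $(a_n/\delta_n)^q\le n^{-2}$.

\medskip
\noindent\textbf{Projected operators.}
Let $\Pi$ be the orthogonal projection onto the span of $\phi_1,\dots,\phi_k$.
For a self-adjoint Hilbert--Schmidt operator $A$, define
\[
A_k=\big(\langle\phi_j,A\phi_l\rangle\big)_{j,l\le k}\in\mathbb S^{k\times k}
\qquad\text{and}\qquad R(A)=\|A-\Pi A\Pi\|_F^2 .
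\]
We use this notation for $S=\sqrt n(\hat\Sigma-\Sigma)$ and
$S^*=\sqrt n(\hat\Sigma^*-\hat\Sigma)$.

\begin{lemma}\label{lem:pyth}
Every self-adjoint Hilbert--Schmidt operator $A$ satisfies
\[
\|A_k\|\op^2\ \le\ \|A\|\op^2\ \le\ \|A_k\|\op^2+R(A).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\|A_k\|\op=\|\Pi A\Pi\|\op$. Let
$\Pi^\perp=I-\Pi$. For any Hilbert--Schmidt operator $B$, the identity
$\|Bu\|^2=\|\Pi Bu\|^2+\|\Pi^\perp Bu\|^2$ gives
$\|B\|\op^2\le\|\Pi B\|\op^2+\|\Pi^\perp B\|_F^2$. Apply this to $B=A$, and then
to $B=A\Pi$, which is the adjoint of $\Pi A$. Since taking adjoints preserves
both norms,
\[
\|A\|\op^2\ \le\ \|\Pi A\Pi\|\op^2+\|\Pi A\Pi^\perp\|_F^2+\|\Pi^\perp A\|_F^2 .
\]
The operators $\Pi A\Pi^\perp$ and $\Pi^\perp A$ have orthogonal ranges and sum
to $A-\Pi A\Pi$, so the last two terms add up to $R(A)$.
\end{proof}

\noindent\textbf{A Gaussian random matrix.}
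Let $G\in\mathbb S^{k\times k}$ be Gaussian with mean zero and the covariance of
$S_k$, which is also the covariance of
$(\sqrt{\lambda_j\lambda_l}\,\zeta_{1j}\zeta_{1l})_{j,l\le k}$. It is
non-degenerate by Assumption~\ref{A}(c). For $s\in\R$, put
\[
\Psi(s)=\P\big(\|G\|\op^2\le s\big).
\]

\noindent\textbf{A decomposition for Theorem~\ref{thm:main}.}
Consider the quantities
\begin{align*}
\I_n&=\P\big(R(S)>\delta_n\big),
&\hat\I_n&=\P\big(R(S^*)>\delta_n\,\big|\,X\big),\\
\II_n&=\dK\big(\LL(\|S_k\|\op),\LL(\|G\|\op)\big),
&\hat\II_n&=\dK\big(\LL(\|S_k^*\|\op\,|\,X),\LL(\|G\|\op)\big),\\
\III_n&=\sup_{s\in\R}\big\{\Psi(s)-\Psi(s-\delta_n)\big\}.
\end{align*}
For each $s\in\R$, Lemma~\ref{lem:pyth} gives
\[
\P\big(\|S_k\|\op^2\le s-\delta_n\big)-\I_n
\ \le\ \P\big(\|S\|\op^2\le s\big)\ \le\ \P\big(\|S_k\|\op^2\le s\big),
\]
and therefore
\[
-(\I_n+\II_n+\III_n)\ \le\ \P\big(\|S\|\op^2\le s\big)-\Psi(s)\ \le\ \II_n .
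\]
The same holds for $S^*$ given $X$, with $\hat\I_n$ and $\hat\II_n$ in place of
$\I_n$ and $\II_n$. Thus the left side $D_n$ of~\eqref{eq:main} satisfies
\[
D_n\ \le\ \I_n+\hat\I_n+\II_n+\hat\II_n+\III_n .
\]
If $k=\dim(\HH)$, then nothing is discarded, and we simply have
$D_n\le\II_n+\hat\II_n$.

Proposition~\ref{prop:II} shows that $\II_n+\|\hat\II_n\|_{L^q}\lesssim a_n$.
When $k<\dim(\HH)$, Propositions~\ref{prop:I} and~\ref{prop:III} show that
$\I_n+\E\,\hat\I_n\lesssim n^{-2}$ and $\III_n\lesssim\delta_n$. Markov's
inequality then gives $\P(\hat\II_n>\delta_n)\lesssim n^{-2}$ and, when
$k<\dim(\HH)$, also $\P(\hat\I_n>1/n)\lesssim1/n$. Since
$1/n\le a_n\le\delta_n$, in both cases $D_n\le c\,\delta_n$ with probability at
least $1-c/n$.\qed

\section{The terms \texorpdfstring{$\I_n$ and $\hat\I_n$}{I and I-hat}:
Dimension reduction}\label{sec:I}

\begin{proposition}\label{prop:I}
If Assumption~\ref{A} holds and $k<\dim(\HH)$, then
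$\I_n+\E\,\hat\I_n\lesssim n^{-2}$.
\end{proposition}

\begin{proof}
Let $\xi_i=X_i\otimes X_i-\Pi(X_i\otimes X_i)\Pi$, so that
\[
R(S)=\Big\|\frac1{\sqrt n}\sum_{i=1}^n(\xi_i-\E\xi_i)\Big\|_F^2
\qquad\text{and}\qquad
\|\xi_1\|_F^2=\sum_{\max(j,l)>k}\lambda_j\lambda_l\,\zeta_{1j}^2\zeta_{1l}^2 .
\]
By the triangle inequality in $L^q$, Assumption~\ref{A}(a) and (b),
and~\eqref{eq:balance},
\[
\big(\E\|\xi_1\|_F^{2q}\big)^{1/q}
\ \le\ 2\tr(\Sigma)\Big(\sum_{j>k}\lambda_j\Big)\sup_j\|\zeta_{1j}\|_{L^{4q}}^4
\ \lesssim\ k^{1-2\beta}\ \le\ a_n .
\]
Apply Lemma~\ref{lem:MZ} with $p=2q$ in the space of Hilbert--Schmidt operators,
once to the law of $\xi_1$ and once to the empirical law of
$\xi_1,\dots,\xi_n$. This gives
\[
\E R(S)^q\le c_{2q}\,\E\|\xi_1\|_F^{2q}
\qquad\text{and}\qquad
\E\big(R(S^*)^q\,\big|\,X\big)\le\frac{c_{2q}}n\sum_{i=1}^n\|\xi_i\|_F^{2q} .
\]
Hence $\E R(S)^q+\E R(S^*)^q\lesssim a_n^q$, and Markov's inequality yields
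$\I_n+\E\,\hat\I_n\lesssim(a_n/\delta_n)^q\le n^{-2}$.
\end{proof}

\section{The terms \texorpdfstring{$\II_n$ and $\hat\II_n$}{II and II-hat}:
Gaussian and bootstrap approximation}\label{sec:II}

\begin{proposition}\label{prop:II}
If Assumption~\ref{A} holds, then
$\II_n+\|\hat\II_n\|_{L^q}\lesssim k^{7/2}n^{-1/2}\lesssim a_n$.
\end{proposition}

\begin{proof}
We work in $\mathbb S^{k\times k}$, whose dimension $d$ is at most $k^2$. With
$\zeta_i=(\zeta_{i1},\dots,\zeta_{ik})^\top$, the random elements
\[
M_i=\J_k^{-1/2}\big(\zeta_i\zeta_i^\top-I\big)
\]
have mean zero and identity covariance. Also
$\|M_1\|_F\le\lambda_{\min}(\J_k)^{-1/2}\big(\sum_{j\le k}\zeta_{1j}^2+\sqrt k\big)$,
so Assumption~\ref{A}(a) and (c) give
\begin{equation}\label{eq:M}
\E\|M_1\|_F^p\ \lesssim\ k^p\qquad\text{for each fixed }p\ge2 .
\end{equation}
Define $M_i^*$ from $X_i^*$ by the same formula, and put
\[
\bar M=\frac1n\sum_{i=1}^nM_i,\qquad W=\sqrt n\,\bar M,\qquad
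W^*=\frac1{\sqrt n}\sum_{i=1}^n(M_i^*-\bar M).
\]
Note that $\Sigma_k=\diag(\lambda_1,\dots,\lambda_k)$. The non-random linear map
$A\mapsto\Sigma_k^{1/2}\J_k^{1/2}(A)\Sigma_k^{1/2}$ sends $W$ to $S_k$, $W^*$ to
$S_k^*$, and the law $N(0,I)$ to $\LL(G)$. Preimages of operator norm balls
under this map are convex, so
\[
\II_n\le\dC\big(\LL(W),N(0,I)\big)\qquad\text{and}\qquad
\hat\II_n\le\dC\big(\LL(W^*|X),N(0,I)\big).
\]
Lemma~\ref{lem:BE} and~\eqref{eq:M} now give $\II_n\lesssim k^{7/2}n^{-1/2}$.

For the bootstrap, the conditional covariance operator of $M_1^*$ is
\[
\mathsf V=\frac1n\sum_{i=1}^nM_i\otimes M_i-\bar M\otimes\bar M .
\]
Put $\Delta=\|\mathsf V-I\|_F$ and $\Gamma=\frac1n\sum_{i=1}^n\|M_i\|_F^3$. We
claim that, for an absolute constant $c$,
\begin{equation}\label{eq:boot}
\hat\II_n\ \le\ c\,k^{1/2}n^{-1/2}\,\Gamma+2\Delta .
\end{equation}
This is trivial if $\Delta>1/2$. Otherwise, the eigenvalues $x_1,\dots,x_d$ of
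$\mathsf V-I$ lie in $[-\frac12,\frac12]$. Given $X$, the vectors
$\mathsf V^{-1/2}(M_i^*-\bar M)$ are then i.i.d.\ with mean zero and identity
covariance, and their norms have third moment at most $2^{3/2}\cdot8\Gamma$.
Since $\dC$ is invariant under invertible linear maps, Lemma~\ref{lem:BE} bounds
$\dC(\LL(W^*|X),N(0,\mathsf V))$ by the first term in~\eqref{eq:boot}. Next,
Pinsker's inequality and the formula for the Kullback--Leibler divergence
between Gaussian laws give
\[
\dC\big(N(0,\mathsf V),N(0,I)\big)^2
\ \le\ \frac14\sum_{i=1}^d\big(x_i-\log(1+x_i)\big)
\ \le\ \frac14\sum_{i=1}^dx_i^2\ =\ \frac{\Delta^2}4 ,
\]
which proves~\eqref{eq:boot}.

It remains to take $L^q$ norms in~\eqref{eq:boot}. By~\eqref{eq:M}, we have
$\|\Gamma\|_{L^q}\lesssim k^3$. Apply Lemma~\ref{lem:MZ} to the $M_i\otimes M_i$
with $p=q$, and to the $M_i$ with $p=2q$. Using $\|A\otimes A\|_F=\|A\|_F^2$
and~\eqref{eq:M}, we obtain $\|\Delta\|_{L^q}\lesssim k^2n^{-1/2}+k^2n^{-1}$.
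Hence $\|\hat\II_n\|_{L^q}\lesssim k^{7/2}n^{-1/2}$.
\end{proof}

\section{The term \texorpdfstring{$\III_n$}{III}:
Anti-concentration}\label{sec:III}

Throughout this section, fix an integer $r>1/(2\beta-1)$.

\begin{proposition}\label{prop:III}
If Assumption~\ref{A} holds and $k<\dim(\HH)$, then $\Psi$ is Lipschitz on $\R$
with constant $\lesssim1$. In particular, $\III_n\lesssim\delta_n$.
\end{proposition}

\begin{proof}
Here $k\ge n^{1/(4\beta+5)}$, so Lemma~\ref{lem:small} below applies for all
large $n$. Let $K_s=\{A\in\mathbb S^{k\times k}:\|A\|\op^2\le s\}$. The
convexity of $\|\cdot\|\op^2$ gives
$\tau K_s+(1-\tau)K_{s'}\subset K_{\tau s+(1-\tau)s'}$ for $s,s'>0$ and
$\tau\in(0,1)$. By Lemma~\ref{lem:logconcave}, $\log\Psi$ is therefore concave
on $(0,\infty)$. It is finite by Lemma~\ref{lem:small}, so $\Psi$ is locally
Lipschitz there. At every $s>0$ where $\Psi$ is differentiable, concavity, the
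bound $\Psi\le1$ and Lemma~\ref{lem:small} give
\[
\Psi'(s)\ \le\ \Psi(s)\,\frac{\log\Psi(s)-\log\Psi(s/2)}{s/2}
\ \le\ c\,s^{r+1}\cdot\frac{c\,(s/2)^{-r}}{s/2}\ =\ 2^{r+1}c^2 .
\]
Finally, $\Psi(s)\to0$ as $s\downarrow0$, and $\Psi$ vanishes on $(-\infty,0]$.
So the Lipschitz bound holds on all of $\R$.
\end{proof}

\begin{lemma}\label{lem:small}
If Assumption~\ref{A} holds and $k\ge2r+2$, then there is a constant $c>0$, free
of $n$, such that for all large $n$ and all $s>0$,
\[
\exp(-c\,s^{-r})\ \le\ \Psi(s)\ \le\ c\,s^{r+1}.
\]
\end{lemma}

\begin{proof}
For the upper bound, let $m=2r+2$. For $u\in\R^m$, Assumption~\ref{A}(c) applied
to the matrix $\diag(u_1\lambda_1,\dots,u_m\lambda_m)$ gives
\[
\var\Big(\sum_{j=1}^mu_jG_{jj}\Big)
=\var\Big(\sum_{j=1}^mu_j\lambda_j\zeta_{1j}^2\Big)
\ \ge\ \lambda_{\min}(\J_m)\,\lambda_m^2\,\|u\|^2\ \gtrsim\ \|u\|^2,
\]
where the last step uses (b) and the fact that $m$ is fixed. Hence the Gaussian
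vector $(G_{11},\dots,G_{mm})$ has a density bounded by a constant. If
$\|G\|\op^2\le s$, then this vector lies in the cube $[-\sqrt s,\sqrt s]^m$,
whose volume is $2^ms^{r+1}$. This proves the upper bound.

For the lower bound, write $\|G\|_F^2=\sum_i\mu_ig_i^2$, where the $g_i$ are
independent $N(0,1)$ variables and the $\mu_i$ are the positive eigenvalues of
the covariance matrix of the $k^2$ entries of $G$. Let $\theta=r/(r+1)$, so that
$2\beta\theta>1$. Each diagonal entry of a covariance matrix is an average of
its eigenvalues, and the weights form a doubly stochastic matrix. Therefore, the
concavity of $x\mapsto x^\theta$ and the bound
$\var(G_{jl})\le\lambda_j\lambda_l\,\E(\zeta_{1j}^2\zeta_{1l}^2)
\lesssim\lambda_j\lambda_l$ imply
\[
b:=\sum_i\mu_i^\theta\ \le\ \sum_{j,l\le k}\var(G_{jl})^\theta
\ \lesssim\ \Big(\sum_{j\ge1}j^{-2\beta\theta}\Big)^2\ \lesssim\ 1 .
\]
If $\mu_ig_i^2\le s\mu_i^\theta/b$ for every $i$, then
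$\|G\|\op^2\le\|G\|_F^2\le s$. Also, there is a constant $C_r$ with
$-\log\P(g_1^2\le x)\le C_r\,x^{-r}$ for all $x>0$, because the left side is
continuous, grows logarithmically as $x\to0$, and decays exponentially as
$x\to\infty$. By independence and the identity $(1-\theta)r=\theta$,
\[
-\log\Psi(s)\ \le\ C_r\sum_i\Big(\frac{b\,\mu_i^{1-\theta}}s\Big)^r
\ =\ C_r\,b^{r+1}s^{-r}.\qedhere
\]
\end{proof}

\section{Background results}\label{sec:background}

The first result is the Marcinkiewicz--Zygmund inequality in a Hilbert space.

\begin{lemma}\label{lem:MZ}
For each $p\ge2$ there is a constant $c_p$, depending only on $p$, such that any
i.i.d.\ random elements $\xi_1,\dots,\xi_n$ of a separable Hilbert space with
$\E\|\xi_1\|^p<\infty$ satisfy
\[
\E\Big\|\frac1{\sqrt n}\sum_{i=1}^n(\xi_i-\E\xi_i)\Big\|^p
\ \le\ c_p\,\E\|\xi_1\|^p .
\]
\end{lemma}

\noindent Indeed, symmetrization and the Khintchine--Kahane
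inequality~\cite[Lemma~6.3 and Theorem~4.7]{LT} bound the left side by
$c_p\,\E\big(\frac1n\sum_i\|\xi_i\|^2\big)^{p/2}$, and Jensen's inequality then
gives the stated form.

\begin{lemma}[Pr\'ekopa~\cite{Prekopa}]\label{lem:logconcave}
Let $\gamma$ be a non-degenerate Gaussian measure on a Euclidean space. For all
non-empty compact convex sets $K,K'$ and all $\tau\in(0,1)$,
\[
\gamma\big(\tau K+(1-\tau)K'\big)\ \ge\ \gamma(K)^\tau\,\gamma(K')^{1-\tau}.
\]
\end{lemma}

\begin{lemma}[{Bentkus~\cite{Bentkus}; see also~\cite[Theorem~1.1]{Raic}}]\label{lem:BE}
If $\xi_1,\dots,\xi_n$ are i.i.d.\ random vectors in a $d$-dimensional Euclidean
space, with mean zero and identity covariance, then
\[
\dC\Big(\LL\Big(\frac1{\sqrt n}\sum_{i=1}^n\xi_i\Big),N(0,I)\Big)
\ \le\ \frac{400\,d^{1/4}\,\E\|\xi_1\|^3}{\sqrt n}.
\]
\end{lemma}

\noindent\textbf{Remark.}
The strength of the factor $d^{1/4}$ is not needed to recover Lopes' theorem.
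Suppose that $k^{7/2}$ in Proposition~\ref{prop:II} is replaced by $k^\alpha$,
up to powers of $\log n$. Then truncating at $n^{1/(4\beta-2+2\alpha)}$ in
Section~\ref{sec:outline} gives the rate
$n^{-\frac{\beta-1/2}{2\beta-1+\alpha+\e}}$. Nagaev's much older version of
Lemma~\ref{lem:BE}~\cite{Nagaev} has a factor of order $d$. It gives $\alpha=5$,
and so it already yields exactly the rate in~\cite{Lopes}. In the other
direction, the bound of Fang and Koike~\cite[Theorem~2.1]{FK} used
in~\cite{Lopes} allows the right side of Lemma~\ref{lem:BE} to be replaced by
$c\,d^{1/4}(\E\|\xi_1\|^4/n)^{1/2}\log n$ for $n\ge3$. This gives $\alpha=5/2$,
and so $5/2$ may be replaced by $3/2$ in~\eqref{eq:main}.

\end{document}
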